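\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{THM}{Theorem}
\newtheorem{COR}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}

\newcommand{\W}{\mathcal W}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pp}{\mathbb P}
\newcommand{\oo}{\mathcal O}
\newcommand{\leg}{\operatorname{Leg}}
\newcommand{\Wr}{\operatorname{Wr}}

\title{Algebraization of global planar webs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A planar web of maximal rank need not be algebraizable. We show that on a projective surface this failure is caused by singular curves of the surface of tangent directions. If that surface is normal, then a $k$-web of maximal rank is algebraizable, with one configuration left open for $k=6$. For every $k\ge5$ we classify the smooth $k$-webs of maximal rank on the projective plane. We also prove a gap theorem for the rank, determine the ranks of the webs dual to the convex foliations $\mathcal H_5$ and $\mathcal H_7$, and show that a germ of the web dual to a smooth curve cannot be deformed into an exceptional web.
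\end{abstract}

\maketitle

\section{Introduction}

An abelian relation of a germ of planar $k$-web is a $k$-tuple of closed $1$-forms, one vanishing on each foliation, with sum zero. The dimension of the space of abelian relations is the rank of the web, and it is at most $(k-1)(k-2)/2$. By Abel's theorem this bound is attained by the web $\leg C$ dual to a reduced plane curve $C$ of degree $k$. Webs locally equivalent to these are called algebraizable.

In dimension $n\ge3$, every codimension one $k$-web of maximal rank with $k\ge 2n$ is algebraizable, by work of Bol, Chern--Griffiths \cite{CG} and Tr\'epreau \cite{T}. In the plane this holds for $k\le4$ and fails for every $k\ge5$, see \cite{Bol,MPP}. The counterexamples are the {\bf exceptional webs}, and Chern asked for their classification. The question is one of the reasons for the study of global webs with zero curvature in \cite{CDQL} and \cite{MP}, since maximal rank implies zero curvature. Here we use the whole strength of the maximal rank condition along the discriminant, and we obtain algebraization theorems in dimension two.

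\subsection{Global webs}
A $k$-web $\W$ on a smooth complex projective surface $X$ is given by a section of $\mathrm{Sym}^k\Omega^1_X\otimes N$, with $N$ a line bundle, having isolated zeros and non-zero discriminant. We write $\Delta$ for the discriminant curve. The tangent directions of $\W$ form a surface $S_\W\subset\pp TX$ of degree $k$ over $X$. We call $\W$ {\bf irreducible}, {\bf normal} or {\bf smooth} when $S_\W$ is so. Since $S_\W$ is a hypersurface, it is normal exactly when its singularities are isolated.

Loops in $X\setminus\Delta$ permute the $k$ local foliations, and this defines the monodromy group of $\W$. The abelian relations form a local system on $X\setminus\Delta$, see \cite[Chapter 2]{PP}.

\subsection{Algebraization}
Our main result puts no restriction on the surface, on the degree of the web, or on the nature of its leaves and abelian relations.

\begin{THM}\label{T:1}
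Let $\W$ be a normal $k$-web of maximal rank on a smooth projective surface, $k\ge5$. If $k=6$, assume that no component of $\Delta$ has local monodromy of cycle type $(4,2)$. Then $\W$ is algebraizable.
\end{THM}

The proof has three steps.
\begin{enumerate}
\item Maximal rank provides a differential operator of order $k$ which kills the first integrals of all the foliations. Its initial part along $\Delta$ leaves only six possible local forms for the web.
\item The first form is an ordinary envelope and the last is the one excluded in the statement. The other four become regular webs after a fractional change of coordinates.
\item If $\W$ is not algebraizable, then the obstruction to linearization gives a meromorphic $1$-form which violates the residue theorem.
\end{enumerate}

\subsection{Smooth webs on the projective plane}
On $\pp^2$ the answer is explicit and has no exception. Let $\leg$ denote the Legendre transform \cite[\S3]{MP}, and let $\F_k$ be the Fermat foliation, defined by $(x^k-x)\partial_x+(y^k-y)\partial_y$.

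\begin{THM}\label{T:2}
Let $k\ge5$. Up to projective equivalence, the smooth $k$-webs of maximal rank on $\pp^2$, of any degree, are $\leg\F_k$ and the webs dual to smooth curves of degree $k$.
\end{THM}

In particular $\F_k$ is the only foliation of degree $k\ge5$ with non-degenerate singularities whose Legendre transform has maximal rank.

\subsection{Ranks}
Let $\pi:\widetilde S\to X$ be the normalization of $X$ in the function field of an irreducible web $\W$. The web lifts to a foliation $\F_\W$ on $\widetilde S$. A component $D$ of $\Delta$ is {\bf free} if no component of $\pi^{-1}(D)$ is invariant by $\F_\W$. An ordinary envelope of the leaves is free, for instance. The next result does not require normality.

\begin{THM}\label{T:3}
Let $\W$ be an irreducible $k$-web, $k\ge4$, on a simply connected smooth projective surface. Suppose that each component of $\Delta$ is free and that its local monodromy is trivial or a transposition. Then either $\W$ has rank at most $(k-2)^2/4$, or it is the pull-back under a rational map of the web dual to a smooth plane curve of degree $k$.
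\end{THM}

The same method solves \cite[Problem 9.2]{MP}. That problem concerns the Hilbert modular foliation $\mathcal H_5$ and the foliation $\mathcal H_7$ of the extended Hesse arrangement.

\begin{COR}\label{C:1}
The flat webs $\leg\mathcal H_5$ and $\leg\mathcal H_7$ have rank zero.
\end{COR}

For $\mathcal H_5$ this was expected in \cite{MP}. It also follows from the recent theorem of Fazoli and Pereira that abelian relations are Liouvillian \cite{FP}, because $\mathcal H_5$ is not transversely affine. That argument does not apply to $\mathcal H_7$, which has a rational first integral. For this foliation our result corrects the assertion, made without proof in \cite[\S5.5]{MP}, that the rank is at least three.

\subsection{Rigidity}
Our last result is about germs, and the deformations in it are not assumed to be global.

\begin{THM}\label{T:4}
Let $C$ be a smooth plane curve of degree $k\ge5$. Let $\W_\varepsilon$, $\varepsilon\in(\C,0)$, be a holomorphic family of germs of regular webs of maximal rank such that $\W_0$ is a germ of $\leg C$. Then every $\W_\varepsilon$ is algebraizable.
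\end{THM}

\subsection{Earlier work}
Smooth global webs were introduced by Cavalier and Lehmann \cite{CL}, who related algebraicity to the behavior of the web along $\Delta$. Criteria for the holomorphy of the curvature along $\Delta$ are given in \cite{CDQL,MP,BM2}, and our Proposition \ref{P:list} is their counterpart for maximal rank. The closest classification result is \cite{CDQL}, which treats webs made of linear foliations and one further foliation. The plan of combining local information along $\Delta$ with a global vanishing argument comes from \cite{CDQL,MP}. We do not classify exceptional webs. Our results show where they cannot occur.

\section{Maximal rank near the discriminant}\label{S:local}

\subsection{Sheets and cycles}
Let $D$ be a component of $\Delta$. Choose coordinates $(x,y)$ centered at a general point of $D$, with $D=\{y=0\}$. On a cover $y=t^n$ the web splits into $k$ regular foliations, which we call the {\bf sheets}. A sheet is {\bf free} if it is transverse to $\{t=0\}$. It then has a unique first integral $u$ with $u(x,0)=x$. The component $D$ is free when all its sheets are.

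By a {\bf relation} we mean a tuple of first integrals with sum zero. Counting constants, $\W$ has maximal rank if and only if the relations form a space of dimension $\binom k2$.

\begin{lemma}\label{L:ext}
The component of a relation on a free sheet is $\varphi(u)$, with $\varphi$ holomorphic at $0$. If the sheet is fixed by the local monodromy, then this component is unchanged by continuation around $D$.
\end{lemma}
\begin{proof}
The relation continues to the universal cover of $\{t\ne0\}$ in a small bidisc with coordinates $(u,t)$, and the component does not depend on $t$. For a fixed sheet, $u$ is a function of $(x,y)$.
\end{proof}

In the rest of this section $\W$ is normal and $k\ge5$. Then $S_\W$ is smooth at each point over the origin, and near that point it projects as $(x,s)\mapsto(x,s^\nu)$. The corresponding $\nu$ sheets form a {\bf cycle} of length $\nu$. A cycle is {\bf tangent} or {\bf transverse} according to the position of its direction with respect to $D$. Distinct cycles have distinct directions, so at most one is tangent.

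If $\nu\ge2$, smoothness means that the slope has non-zero derivative in $s$. Integrating the differential equation, we get
\begin{align}
u&=x+c(x)\,y^{1-1/\nu}+\cdots&&\text{for a tangent cycle with }\nu\ge2,\label{E:tan}\\
u&=x+b(x)\,y+\sum_{j\ge1}c_j(x)\,y^{1+j/\nu}&&\text{for a transverse cycle.}\label{E:tr}
\end{align}
Here $c\neq0$, and $c_1\ne0$ if $\nu\ge2$. Distinct transverse cycles have distinct $b$. All these sheets are free. A tangent cycle of length one is a foliation having $D$ as a leaf. When such a cycle is present we take $y$ to be its first integral.

\begin{prop}\label{P:list}
If $\W$ has maximal rank, then the cycles over $D$ are as in one of the following cases:
\begin{enumerate}
\item[(I)] a tangent cycle of length $2$, and $k-2$ transverse cycles of length $1$;
\item[(II)] a tangent cycle of length $k$;
\item[(III)] a tangent cycle of length $k-1$, and a transverse cycle of length $1$;
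\item[(IV)] a transverse cycle of length $k$;
\item[(V)] a transverse cycle of length $k-1$, and a tangent cycle of length $1$;
\item[(VI)] $k=6$, a tangent cycle of length $4$, and a transverse cycle of length $2$.
\end{enumerate}
\end{prop}

\subsection{Lemmata}
We will use repeatedly that the linear relations among the $m$-th powers of $k$ pairwise independent linear forms in two variables form a space of dimension $\max(k-m-1,0)$.

\begin{lemma}\label{L:P}
If $\W$ has maximal rank, then there is a non-zero linear differential operator $P$ of order at most $k$, with coefficients holomorphic in $(x,y)$, which kills every first integral of every sheet.
\end{lemma}
\begin{proof}
At a point outside $\Delta$, the tuples of $k$-jets of first integrals form a space of dimension $k(k+1)$. A relation with zero $k$-jet is zero, as its lowest order terms show. Hence the sums of such tuples span a space of dimension at most $k(k+1)-\binom k2=\binom{k+2}2-1$, a proper subspace of the space of $k$-jets of functions.

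Let $u_1,\dots,u_k$ be the first integrals chosen above. The linear system $P(u_i^j)=0$, $0\le j\le k$, in the coefficients of $P$ therefore has a non-zero solution meromorphic in $(x,t)$. Its space of solutions is invariant under the deck group, so there is a non-zero solution meromorphic in $(x,y)$. Now clear denominators.
\end{proof}

We extract ordinary differential equations from $P$. Let $K$ be the field of meromorphic germs in $x$, let $\partial=\partial_x$, and let $\mathcal D=K((\partial^{-1}))$ be the skew field of formal pseudo-differential operators. For a free sheet, Taylor's formula $\varphi(u)=\sum_m(u-x)^m\varphi^{(m)}(x)/m!$ gives a series
\[
\tau=\sum_m\frac{(u-x)^m}{m!}\,\partial^m=\sum_sy^s\tau_s,\qquad \tau_s\in\mathcal D,
\]
with $P\tau=0$. The series killed by $P$ form a right vector space over $\mathcal D$. For a sheet in a cycle of length $\nu$ and $0\le r<\nu$, let $\tau^{(r)}$ be the part of $\tau$ with $s\equiv r/\nu \bmod \Z$. It is also killed by $P$.

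Fix a rational number $a\ge1$. Give weight $a$ to $y$, weight $-1$ to $\partial$, and weight $0$ to $y\partial_y$ and to the elements of $K$. The {\bf initial form} of a series, or of $P$, is its part of least weight, in which we put $\partial=1$ and $y=w^a$. Commuting $\partial$ with an element of $K$ only produces terms of higher weight. Hence the initial form $L$ of $P$ kills the initial form of every series killed by $P$. Up to a power of $w$,
\begin{equation}\label{E:L}
L=\sum_{i=i_0}^kw^iQ_i(w\partial_w),\qquad \deg Q_i\le k-i .
\end{equation}
We take $i_0=1$ if $D$ is a leaf of a sheet, since $P$ then kills all functions of $y$. Otherwise we take $i_0=0$. Only finitely many elements of $K$ will be involved below, so we fix a general $x$ and regard them as constants.

\begin{lemma}\label{L:wr}
Any $k-i_0$ linearly independent solutions of $L$ have Wronskian of the form $Cw^Ae^{Bw}$.
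\end{lemma}
\begin{proof}
If such solutions exist, then $L$ has order exactly $k-i_0$. By \eqref{E:L}, the leading coefficient of $w^{-i_0}L$ as a polynomial in $w\partial_w$ is constant, and the next coefficient has degree at most one in $w$. Apply Liouville's formula.
\end{proof}

We also need two standard facts on Wronskians. If $n$ functions have distinct leading exponents $e_j$ at $0$, their Wronskian has order $\sum e_j-\binom n2$ at $0$. Next consider functions $q_j(w)e^{b_jw}$, where $q_j$ is a finite sum of powers of $w$ with top exponent $e_j$, and the pairs $(b_j,e_j)$ are distinct. Their Wronskian is an exponential times a sum of powers with top exponent $\sum e_j-\#\{i<j: b_i=b_j\}$.

\subsection{Proof of Proposition \ref{P:list}}
Take first $a=1$. By \eqref{E:tr}, for a transverse cycle $\alpha$ of length $\nu_\alpha$ the initial form of $\tau^{(r)}_\alpha$ is
\begin{equation}\label{E:quasi}
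w^{r/\nu_\alpha}\,p_{\alpha,r}(w)\,e^{b_\alpha w},\qquad 0\le r<\nu_\alpha,
\end{equation}
where $p_{\alpha,r}$ is the coefficient of $z^r$ in $\exp(w\sum c_jz^j)$. It is a polynomial of degree exactly $r$. The functions \eqref{E:quasi} are linearly independent, so the series $\tau_\alpha^{(r)}$ are linearly independent over $\mathcal D$.

\smallskip
\emph{First case: there is no tangent cycle of length $\ge2$.} There are $n=k-i_0$ functions \eqref{E:quasi}, so Lemma \ref{L:wr} applies to them. Let $\Sigma$ be the sum of all the numbers $r/\nu_\alpha$. The sum of all the $r$ is $\sum_\alpha\binom{\nu_\alpha}2$, so the Wronskian has top exponent $\Sigma$.

For $\theta\in[0,1)$, consider the $n_\theta$ entire functions $p_{\alpha,r}e^{b_\alpha w}$ with $r/\nu_\alpha=\theta$. Their Wronskian is an exponential times a polynomial of degree $\sum r$. So the $n_\theta$ orders of vanishing at $0$ which occur in their span add up to at most $\sum r+\binom{n_\theta}2$. Consequently the Wronskian of all the functions \eqref{E:quasi} has order at $0$ at most
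\[
\Sigma+\sum_\alpha\binom{\nu_\alpha}2+\sum_\theta\binom{n_\theta}2-\binom n2 .
\]
By Lemma \ref{L:wr} this order equals $\Sigma$. No two of the functions \eqref{E:quasi} share both $\alpha$ and $\theta$, so every two of them must share one. Thus either there is a single transverse cycle, or all cycles have length one. The second possibility contradicts $D\subset\Delta$, and the first gives (IV) or (V).

\smallskip
\emph{Second case: there is a tangent cycle of length $\nu\ge2$.} Take now $a=\nu/(\nu-1)$. By \eqref{E:tan}, $L$ kills the functions $e^{c\zeta w}$ with $\zeta^\nu=1$. They span the kernel of $M=\partial_w^\nu-c^\nu$.

For a transverse sheet, $\tau_s$ has order at most $s$, and $\tau_s=0$ for $0<s<1$. Since $a>1$, the initial form of a non-zero $\mathcal D$-combination of the $\tau_\alpha^{(r)}$ is a finite sum of powers of $w$, in which $w^1$ does not occur. Let $U$ be the span of these initial forms.

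We claim that $\dim U=k-\nu$. Choose one of the $k-\nu$ independent series and a power $y^s$ which contributes to its initial form. Use it to eliminate $y^s$ from the other series, and repeat with those. The resulting initial forms are in triangular form, hence independent. The dimension cannot be larger because $L$ has order at most $k$.

The Wronskian of $\ker M\oplus U$ is a constant multiple of $\Wr(MU)$, so $\Wr(MU)$ is a monomial by Lemma \ref{L:wr}. Choose a basis of $MU$ with distinct top exponents and distinct bottom exponents. The two sums of exponents agree, so the basis consists of monomials. If $w^e=Mq$ with $q$ a finite sum of powers, then
\[
q=-\sum_{j\ge0}c^{-\nu(j+1)}\partial_w^{\nu j}w^e .
\]
This sum is finite only when $e$ is a non-negative integer, and its last exponent is then the remainder of $e$ modulo $\nu$. Therefore
\begin{equation}\label{E:star}
\text{all exponents occurring in $U$ are integers, and none is $\equiv1 \bmod\nu$.}
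\end{equation}

If there are two transverse cycles $\alpha$ and $\beta$, then $\tau_\alpha^{(0)}-\tau_\beta^{(0)}$ gives $w^a\in U$. If there is a transverse cycle of length $\mu\ge2$, then $\tau^{(1)}$ gives $w^e\in U$ with $e=a(1+1/\mu)$.

For $\nu=2$ the number $e=2+2/\mu$ is never an even integer, so we are in case (I). For $\nu\ge3$ the number $a$ is not an integer, so there is at most one transverse cycle, of length $\mu=k-\nu$. If $\mu\le1$ we get (II) or (III). Otherwise $1<e\le9/4$, so $e=2$, that is $(\nu-2)(\mu-1)=2$. If $(\nu,\mu)=(3,3)$, the initial form of $\tau^{(2)}$ has exponents in $1+\frac32\Z$, which contradicts \eqref{E:star}. Only (VI) remains. \qed

\begin{remark}
Case (VI) does occur locally. The web with first integrals $x\pm w$, $x\pm iw$, $x^2\pm w^2$ has rank ten: it has two logarithmic relations, and $2,3,2,1$ polynomial relations in degrees $1,2,4,8$ respectively. Now put $w=y^{3/4}$.
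\end{remark}

\subsection{Fractional changes of coordinates}
In cases (II)--(V) let $n$ be the length of the long cycle and put $y=t^n$. Set $N=n-1$ in cases (II) and (III), and $N=n+1$ in cases (IV) and (V).

\begin{prop}\label{P:reg}
Suppose that $\W$ has maximal rank. In cases (II)--(V), after a change of the coordinates $(x,t)$ preserving $\{t=0\}$, the web on the cover is the pull-back of a regular web under $(x,t)\mapsto(x,t^N)$.
\end{prop}
\begin{proof}
Take $u_1$ as the coordinate $x$. By \eqref{E:tan} and \eqref{E:tr}, the free sheets then have first integrals
\[
u_i=x+c_i(x)t^N+O(t^{N+1}),
\]
with $c_1=0$ and the $c_i(0)$ distinct. By Lemma \ref{L:ext} a relation reads $\sum\varphi_i(u_i)=f(t)$, with the $\varphi_i$ holomorphic. Here $f=0$ except in case (V), where the equation itself shows that $f$ is holomorphic.

Fix $x_0$ near $0$ and filter the relations by the order $m$ of $(\varphi_i)$ at $x_0$. Write $\varphi_i(z)=\lambda_i(z-x_0)^m+\cdots$ and give $x-x_0$ and $w=t^N$ the same weight. We see that $(\lambda_i)$ defines a linear relation among the $m$-th powers of $k$ linear forms, namely the $x-x_0+c_i(x_0)w$, together with $w$ in case (V). Since $\sum_{m\ge0}\max(k-m-1,0)=\binom k2$, maximal rank implies that
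\begin{equation}\label{E:all}
\text{every linear relation among these $m$-th powers arises in this way.}
\end{equation}

In cases (II)--(IV) change $t$ so that $u_2-u_1=t^N$. In case (V), \eqref{E:all} with $m=1$ gives a relation in which $f$ has order exactly $N$, and we reparametrize $t$ so that this $f$ is $t^N$. We must show that only powers of $t^N$ now occur in the $u_i$.

If not, let $s$ be the least other exponent which occurs, and let $g_i(x)$ be the coefficient of $t^s$ in $u_i$. The coefficient of $t^s$ in $\sum\varphi_i(u_i)$ is $\sum\varphi_i'(x)g_i(x)$.

In cases (II)--(IV) this coefficient vanishes. By \eqref{E:all} with $m=1$, we have $\sum\lambda_ig_i(x_0)=0$ whenever $\sum\lambda_i=\sum\lambda_ic_i(x_0)=0$. So $g_i=\alpha+\beta c_i$ for some functions $\alpha,\beta$ of $x$. As $g_1=g_2=0$, all the $g_i$ vanish, a contradiction.

In case (V) the coefficient is constant. Differentiating it at $x_0$ and using \eqref{E:all} with $m=2$, we again get $g_i=\alpha+\beta c_i$. Here $\alpha=0$ because $g_1=c_1=0$. The relation with $f=t^N$ gives $\sum\varphi_i'c_i=1$ and $\sum\varphi_i'g_i=0$. Hence $\beta=0$, a contradiction.
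\end{proof}

\section{Algebraization of normal webs}\label{S:alg}

In local coordinates, let $p_i=dy/dx$ be the slopes of the web. Let $q_i=\partial_xp_i+p_i\partial_yp_i$ be the second derivatives of its leaves. We use two classical results on webs of maximal rank with $k\ge4$. Such a web has zero curvature (Mih\u aileanu, see \cite[Chapter 6]{PP}). It is algebraizable if and only if $q_i=R(p_i)$ for all $i$, for some polynomial $R$ of degree at most three with coefficients depending on $(x,y)$ (H\'enaut \cite{H1}).

\subsection{The Blaschke connection}
Given three foliations of $\W$, choose defining $1$-forms with $\omega_1+\omega_2+\omega_3=0$. Write $d\omega_i=\eta\wedge\omega_i$ and $\omega_1\wedge\omega_2=\delta\,dx\wedge dy$. The $1$-form $d\log\delta-2\eta$ does not depend on these choices. Let $\gamma$ be its average over all triples of foliations. It is holomorphic outside $\Delta$. In new coordinates $(x',y')$ with Jacobian $J=\partial(x',y')/\partial(x,y)$ it becomes
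\begin{equation}\label{E:gamma}
\gamma'=\gamma-d\log J .
\end{equation}

\begin{lemma}\label{L:res}
Let $\W$ be normal of maximal rank. Near a general point of a component of $\Delta$ of type (I)--(V), the form $\gamma-\rho\,dy/y$ is holomorphic, where $\rho$ is given by
\[
\begin{array}{c|ccccc}
\text{type}&\rm(I)&\rm(II)&\rm(III)&\rm(IV)&\rm(V)\\\hline
\rho&-\frac3{k(k-1)}&-\frac1k&-\frac1{k-1}&\frac1k&\frac1{k-1}
\end{array}
\]
\end{lemma}
\begin{proof}
A holomorphic $1$-form in $(x,t)$ which is invariant under the deck group is holomorphic in $(x,y)$. So for types (II)--(V), Proposition \ref{P:reg} and \eqref{E:gamma} give $\rho=N/n-1$.

For type (I), let $1,2$ be the tangent sheets and let $j,l\ge3$. Each of the $k-2$ triples $(1,2,j)$ is a regular web in $(x,\sqrt y)$, and so has residue $-1/2$. The forms of the triples $(1,j,l)$ and $(2,j,l)$ have coefficients $O(|y|^{-1/2})$. Their sum is single valued, hence holomorphic. The remaining triples are regular. Thus $\rho=-\frac{k-2}2/\binom k3$.
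\end{proof}

\subsection{The obstruction to linearization}
Consider the polynomial
\[
\mathcal L(z)=\sum_{j=1}^k\frac{q_j\,(z-p_j)^{k-5}}{\prod_{l\ne j}(p_j-p_l)} .
\]
By Lagrange interpolation, $\mathcal L=0$ if and only if $q_i=R(p_i)$ for a polynomial $R$ of degree at most three.

For a change of coordinates put $m(z)=\partial_xx'+z\,\partial_yx'$ and $m_i=m(p_i)$. If $z'$ denotes the transform of the slope $z$, then
\[
z'-p_j'=\frac{J\,(z-p_j)}{m(z)\,m_j},\qquad q_j'=\frac{Jq_j+R_0(p_j)}{m_j^3},
\]
with $\deg R_0\le3$. Hence
\begin{equation}\label{E:law}
\mathcal L'(z')=J^{-3}\,m_1\cdots m_k\;m(z)^{5-k}\,\mathcal L(z).
\end{equation}

Suppose that $\mathcal L\neq0$. Let $d_i\ge0$ be the multiplicity of $p_i$ as a root of $\mathcal L$ at a general point. Let $\lambda_i\not\equiv0$ be the coefficient of $(z-p_i)^{d_i}$ in the expansion of $\mathcal L$ at $p_i$. Put $t_i=5+2d_i$ and $T=\sum t_i$. Since $\sum d_i\le k-5$, we have $T\le7k-10$. The numbers
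\[
e_{ij}=\frac{t_i+t_j}{k-2}-\frac T{(k-1)(k-2)}
\]
are therefore positive, and they satisfy $\sum_{j\ne i}e_{ij}=t_i$. Define
\[
\vartheta=\sum_id\log\lambda_i+\sum_{i<j}e_{ij}\,d\log(p_i-p_j)-\frac k2\,\gamma .
\]

\begin{lemma}\label{L:theta}
The $1$-form $\vartheta$ does not depend on the coordinates or on the ordering of the foliations.
\end{lemma}
\begin{proof}
The formula is symmetric in the foliations. By \eqref{E:law}, a change of coordinates multiplies $\prod\lambda_i$ by $J^{-3k-\sum d_i}\prod m_i^{t_i}$. It multiplies $\prod(p_i-p_j)^{e_{ij}}$ by $J^{T/2}\prod m_i^{-t_i}$. The product of these two factors is $J^{-k/2}$, which is compensated by \eqref{E:gamma}.
\end{proof}

\subsection{Proof of Theorem \ref{T:1}}
By Proposition \ref{P:list} and the hypothesis, every component of $\Delta$ has one of the types (I)--(V).

Suppose first that none has type (I). By Proposition \ref{P:reg}, the cross-ratios of the directions of $\W$ stay bounded near the general points of $\Delta$. Their symmetric functions are then holomorphic on $X$, so the cross-ratios are constant. A web with constant cross-ratios and zero curvature is parallelizable \cite[Proposition 5.3 and Remark 5.4]{MP}, hence algebraizable.

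Suppose now that some component has type (I) and that $\W$ is not algebraizable. Then $\mathcal L\ne0$, and $\vartheta$ is globally defined. We examine its poles.

Outside $\Delta$ the $\lambda_i$ are holomorphic. So $\vartheta$ has only logarithmic poles there, with non-negative residues. The same holds at the general points of components of types (II)--(V). Indeed, by Proposition \ref{P:reg} and Lemma \ref{L:theta}, on the cover $\vartheta$ is the pull-back of the corresponding form of a regular web.

Near a component $\{y=0\}$ of type (I), choose $x$ so that all slopes are finite and put $y=t^2$. The two tangent sheets have slopes $p(x,\pm t)$, where $p/t$ is a unit. Their second derivatives are $q(x,\pm t)$, where $q=\partial_xp+p\,\partial_tp/2t$ is holomorphic. Their contribution to $\mathcal L$ has the form
\[
\frac{h(x,t,z)-h(x,-t,z)}{p(x,t)-p(x,-t)}
\]
with $h$ holomorphic, so it is holomorphic. The other terms of $\mathcal L$ have invertible denominators. Thus the $\lambda_i$ are holomorphic in $(x,t)$. Since $e_{12}>0$ and $\rho<0$, the form $\vartheta$ has a logarithmic pole with strictly positive residue.

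Now restrict $\vartheta$ to a general hyperplane section of $X$. We get a meromorphic $1$-form on a compact curve whose residues are all non-negative and not all zero. This contradicts the residue theorem. \qed

\section{Monodromy of abelian relations}\label{S:rank}

\subsection{Supports}
The support of an abelian relation is the set of foliations on which its component is non-zero. A non-empty support has at least three elements.

\begin{lemma}\label{L:supp}
Suppose that the monodromy group of $\W$ contains the alternating group $\mathfrak A_k$. Suppose also that some free component $D$ of $\Delta$ has local monodromy $\sigma$ moving exactly $s\ge2$ sheets. Then the support of a non-zero abelian relation has more than $k-s+1$ elements.
\end{lemma}
\begin{proof}
The group $\mathfrak A_k$ is transitive on subsets of any given size. If the support had at most $k-s+1$ elements, we could continue the abelian relation to a neighborhood of $D$ so that exactly one sheet $i$ of its support is moved by $\sigma$. Continue it once around $D$ and subtract. By Lemma \ref{L:ext} the difference has support $\{i,\sigma(i)\}$, which is impossible.
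\end{proof}

\begin{prop}\label{P:rank}
Let $X$ be simply connected. Suppose that the monodromy group of $\W$ contains $\mathfrak A_k$ and that all components of $\Delta$ are free. Let $s$ and $s'$ be the least and the greatest number of sheets moved by a non-trivial local monodromy, and assume that $s+s'\le k+1$. Then the abelian relations of $\W$ correspond bijectively to the closed holomorphic $1$-forms on the smooth locus of $\widetilde S$ which vanish on $\F_\W$.
\end{prop}
\begin{proof}
By Lemma \ref{L:ext}, continuation around a component of $\Delta$ changes an abelian relation by one whose support has at most $s'$ elements. By Lemma \ref{L:supp} this change is zero. Since $\pi_1(X\setminus\Delta)$ is generated by conjugates of such loops, every abelian relation is single valued. Its components then define a closed $1$-form on $\widetilde S\setminus\pi^{-1}(\Delta)$. This form extends to the smooth locus by Lemma \ref{L:ext} and Hartogs' theorem.

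Conversely, the trace of such a form is holomorphic outside a finite subset of $X$. So it is holomorphic on $X$, and therefore zero.
\end{proof}

\subsection{Proofs of Theorem \ref{T:3} and Corollary \ref{C:1}}

\begin{proof}[Proof of Theorem \ref{T:3}]
The monodromy group is transitive and generated by transpositions, so it is $\mathfrak S_k$ and Proposition \ref{P:rank} applies. The forms in that proposition are sections of a coherent reflexive sheaf on the normal projective surface $\widetilde S$, so they are rational.

Assume that the rank exceeds $(k-2)^2/4$. It is then at least two, and the ratio of two independent forms is a rational first integral of $\F_\W$. Let $u:\widetilde S\dashrightarrow C$ be its Stein factorization. Each of our forms is the pull-back of a rational form on $C$. On a resolution of $u$ the fibers have square zero, so no fiber is entirely contracted in $\widetilde S$. Hence the forms on $C$ have no poles, and the rank of $\W$ is the genus of $C$.

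Since $X$ has no holomorphic $1$-forms, the divisors $u_*\pi^*(x)$, for general $x\in X$, are linearly equivalent. They have degree $k$. They depend on two parameters, because two branches of $u$ are local coordinates on $X$. So they span a linear system of dimension $r\ge2$, which has no base points. The associated map $C\to\pp^r$ is birational onto its image, since otherwise its fibers would give a non-trivial partition of the sheets invariant under $\mathfrak S_k$.

If $r\ge3$, Castelnuovo's bound \cite[III.2]{ACGH} shows that the genus of $C$ is at most $(k-2)^2/4$. Thus $r=2$, and $\W$ is the pull-back of the web dual to the image of $C$. Its rank is then maximal, so this plane curve of degree $k$ has genus $(k-1)(k-2)/2$ and is smooth.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:1}]
Let $\F$ be a reduced convex foliation of degree $k$. By \cite[Proposition 3.3 and \S4]{MP}, the discriminant of $\leg\F$ consists of the lines dual to the radial singularities. A radial singularity lying on $\nu+1$ invariant lines gives one tangent cycle of length $\nu$ and $k-\nu$ transverse cycles of length one. In particular all components of $\Delta$ are free.

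For $\mathcal H_5$ the values of $\nu$ are $2$ and $4$, see \cite[\S5.4]{MP}. For $\mathcal H_7$ they are $3$ and $4$, because the multiple points of the extended Hesse arrangement have multiplicities $2$, $4$ and $5$. A transitive group of prime degree $k$ containing a transposition or a $3$-cycle contains $\mathfrak A_k$. So Proposition \ref{P:rank} applies in both cases.

The singularities of $\F$ are non-degenerate \cite[Lemme 6.8]{BM1}, so $S_{\leg\F}$ is the blow-up of $\pp^2$ at these points. The surface $\widetilde S$ is obtained from it by contracting the strict transforms of the invariant lines, which are disjoint smooth rational curves. A punctured neighborhood of each resulting point has finite fundamental group. A closed holomorphic form is exact there, and its primitive extends by normality. Hence every abelian relation gives a holomorphic $1$-form on the rational surface $S_{\leg\F}$, and must be zero.
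\end{proof}

\section{Smooth webs on the projective plane}

We identify $\pp T\pp^2$ with the incidence variety $\mathcal I\subset\pp^2\times\check\pp^2$. For a $k$-web of degree $d$, the surface $S_\W$ is the zero locus of a section $\sigma$ of $\oo(d,k)$, see \cite[\S3]{MP}. The smooth webs of degree zero are the duals of smooth curves.

A web of degree one is the Legendre transform of a vector field $A\partial_x+B\partial_y$ on the dual plane. Its surface has equation $Ap-B=0$, which is smooth exactly when the zeros of the vector field are non-degenerate. In particular $\leg\F_k$ is smooth. It has maximal rank by \cite[Proposition 5.2]{MP}.

\subsection{Ramification curves}

\begin{lemma}\label{L:deg}
Let $\W$ be a smooth $k$-web of maximal rank and degree $d\ge1$ on $\pp^2$, with $k\ge5$. Let $D$ be a component of $\Delta$. If $D$ carries a tangent cycle of length $\ge2$, then $d=1$ and $D$ is a line. If $d=1$ and $D$ carries a transverse cycle of length $\ge2$, then $D$ is not a line.
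\end{lemma}
\begin{proof}
By Proposition \ref{P:list} the cycle is the only one of its length over $D$. So it defines a map $\iota$ from the normalization of $D$ to $S_\W$. Let $e$ and $e^*$ be the degree and the class of $D$, with $e^*=0$ for a line. Put $r=\deg\iota^*\oo(0,1)$.

At a general point of the image of $\iota$, the tangent plane of $S_\W$ is the preimage of the tangent line of $D$. Since $d\sigma$ never vanishes on $S_\W$, it identifies $\iota^*\oo(-d,-k)$ with the saturated conormal bundle of $D$, which has degree $-e-e^*$. Thus
\[
de+kr=e+e^* .
\]
For a tangent cycle we have $r=e^*$, so $(d-1)e+(k-1)e^*=0$. This proves the first claim. If $d=1$ and $D$ is a line, then $r=0$. The line attached by $\iota$ to a point of $D$ is then constant, so it is $D$ itself and the cycle is tangent.
\end{proof}

\subsection{Proof of Theorem \ref{T:2}}
Let $\W$ be smooth of maximal rank and degree $d\ge1$. Lemma \ref{L:deg} excludes type (VI). Let $n_1,\dots,n_5$ be the total degrees of the components of $\Delta$ of types (I)--(V). By \eqref{E:gamma}, the form $\gamma$ of a general affine chart has residue $3$ along the line at infinity. Lemma \ref{L:res} and the residue theorem on a general line give
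\begin{equation}\label{E:a}
3=\frac{3n_1}{k(k-1)}+\frac{n_2-n_4}k+\frac{n_3-n_5}{k-1}.
\end{equation}
So $n_1+n_2+n_3>0$, and $d=1$ by Lemma \ref{L:deg}. Hence $\W=\leg\F$ for a foliation $\F$ of degree $k$ with non-degenerate singularities.

The discriminant has degree $(k-1)(k+2)$, and a cycle of length $\nu$ contributes $\nu-1$ to its multiplicity. Therefore
\[
(k-1)(k+2)=n_1+(k-1)(n_2+n_4)+(k-2)(n_3+n_5).
\]
Eliminating $n_1$, we get
\begin{equation}\label{E:b}
3(k-1)=(k-1)(n_2+2n_4)+(k-3)n_3+(2k-3)n_5 .
\end{equation}
Thus $n_4,n_5\le1$, and then $n_4=n_5=0$ by Lemma \ref{L:deg}. If $n_1$ were zero, \eqref{E:a} would give $n_2+n_3\ge3(k-1)$, which contradicts \eqref{E:b} for $k\ge5$. So $n_1>0$.

Suppose that $n_3>0$. The smooth ample divisor $S_\W$ is irreducible, so the monodromy group is transitive. It contains a $(k-1)$-cycle and a transposition, so it is $\mathfrak S_k$. By Lemma \ref{L:supp}, every non-zero abelian relation has full support. On the other hand, at a component of type (III), \eqref{E:all} with $m=1$ gives a relation whose $\lambda_i$ are not all equal on the long cycle. Subtracting its continuation around that component, we get a non-zero abelian relation supported on at most $k-1$ sheets. This contradiction shows that $n_3=0$, and so $n_2=3$.

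Thus $\F$ has three singular points at which a general line has tangency of order $k$. The line through two of them is invariant, since $2k>k$. Send these two points to infinity along the coordinate axes. General horizontal and vertical lines then have no affine tangency with $\F$, so $\F$ is defined by a vector field $A(x)\partial_x+B(y)\partial_y$ of degree $k$.

If the third point were at infinity, then $B(y)-cA(x)$ would be a function of $y-cx$ for some $c\ne0$, and $A,B$ would have degree at most one. So we can take it as the origin. Then $xB(y)-yA(x)$ is homogeneous of degree $k+1$, whence $A=\lambda x+\alpha x^k$ and $B=\lambda y+\beta y^k$. The three points are non-degenerate, so $\lambda\alpha\beta\ne0$. After rescaling, $\F=\F_k$. \qed

\section{Rigidity of algebraic webs}

Let $C\subset\pp V$, $V=\C^3$, be a smooth curve of degree $k\ge5$. We identify $A=H^0(C,K_C)$ with the space of forms of degree $k-3$ on $V$. Let $a$ denote a local primitive of the tautological $A^*$-valued $1$-form on $C$.

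A line $\ell\notin\Delta$ meets $C$ at points $u_1,\dots,u_k$, which are the first integrals of $\leg C$. Abel's theorem says that $\sum a(u_i)$ is locally constant. The vectors $a'(u_i)$ span the annihilator $\Lambda_\ell\subset A^*$ of the multiples of $\ell$.

Consider a first order deformation of a germ of $\leg C$ to which all relations extend. It has first integrals $u_i+\varepsilon v_i$, and there are germs $\psi_i:C\to A^*$ such that
\begin{equation}\label{E:def}
\sum_i\psi_i(u_i)+\sum_iv_i\,a'(u_i)=0 .
\end{equation}

\begin{prop}\label{P:first}
Every such deformation is equivalent to one induced by a first order deformation of $C$ in $\pp V$.
\end{prop}
\begin{proof}
For $\psi\in A^*$ and a form $G$ of degree $k-4$, define $\psi^G\in V$ by $\ell(\psi^G)=\psi(\ell G)$ for all $\ell\in V^*$. Let $P(u)\in V$ be a local parametrization of $C$. Then $\psi$ is proportional to $a'(u)$ if and only if $\psi^G\in\C P(u)$ for every $G$.

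\emph{Step 1: modulo multiples of $a'$, the $\psi_i$ continue along every path outside $\Delta$.} By \eqref{E:def}, $\sum_i\ell(\psi_i^G(u_i))=0$. In an affine chart where $x$ is the slope of $\ell$, this reads
\[
\sum_i\big(\alpha_i(u_i)+x\,\beta_i(u_i)\big)=0,
\]
where $\alpha_i,\beta_i$ are coordinates of $\psi_i^G$ modulo $P$. Differentiate $N=2k-1$ times. The tensors $du_i^N$ and $dx\,du_i^{N-1}$ form a basis of $\mathrm{Sym}^N\Omega^1$. So we can express $\alpha_i^{(N)}+x\beta_i^{(N)}$ and $\beta_i^{(N-1)}$ linearly in terms of the vector $Y$ formed by the $\alpha_i^{(j)}+x\beta_i^{(j)}$ with $j<N$ and the $\beta_i^{(j)}$ with $j<N-1$. Hence $Y$ satisfies a linear system $dY=MY$ with holomorphic coefficients. The claim follows, since a general chart contains any given path.

\emph{Step 2: the monodromy is trivial modulo constants and multiples of $a'$.} Near a general point of $\Delta$ two of the points, say $u_1$ and $u_2$, come together, and they are coordinates on a double cover. As in Lemma \ref{L:ext}, each $\psi_i$ extends to a neighborhood of the limit of $u_i$. Put $\chi=\psi_1-\psi_2$. Exchanging $u_1$ and $u_2$ in the condition $\sum\psi_i(u_i)\in\Lambda_\ell$ and subtracting, we get
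\[
\det\big(P(u_1),P(u_2),\chi^G(u_1)-\chi^G(u_2)\big)=0 .
\]
Letting $u_2\to u_1$ shows that $(\chi^G)'$ lies in the span of $P$ and $P'$. So $(\chi^G-g_GP)'=hP$ for some functions $g_G$ and $h$, and
\[
\int_{u_2}^{u_1}h(u)\det\big(P(u_1),P(u_2),P(u)\big)\,du=0 .
\]
The term of order $(u_1-u_2)^4$ gives $h\det(P,P',P'')=0$, so $h=0$. Thus $\chi^G=g_GP+c_G$ with $c_G\in V$ constant. This decomposition is unique, hence linear in $G$.

Let $H$ be a form of degree $k-5$. For linear forms $\ell,\ell'$ we have $\ell(\chi^{\ell'H})=\ell'(\chi^{\ell H})$. Hence the constant bivector $(\ell,\ell')\mapsto\ell(c_{\ell'H})-\ell'(c_{\ell H})$ is divisible by $P(u)$ for every $u$. As $C$ is not a line, it is zero. Therefore $\ell(c_G)$ depends only on the product $\ell G$, that is $c_G=c^G$ for some $c\in A^*$. It follows that $\chi-c$ is a multiple of $a'$.

\emph{Step 3: conclusion.} The fundamental group of the complement of $\Delta$ is generated by conjugates of the loops just considered. Moreover, the lines outside $\Delta$ through any given point of $C$ form a non-empty connected set. So the $\psi_i$ extend to functions $\psi_\alpha$ on an open cover of $C$ such that
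\[
\psi_\alpha-\psi_\beta=\text{constant}+\xi_{\alpha\beta}(a),
\]
for a cocycle of vector fields $\xi_{\alpha\beta}$. This cocycle defines a first order deformation $C_\varepsilon$ of the abstract curve $C$. The components of $d(a+\varepsilon\psi_\alpha)$ glue to a basis of the holomorphic forms on $C_\varepsilon$.

By \eqref{E:def}, the divisors formed by the points $u_i+\varepsilon v_i$ have constant image under the Abel--Jacobi map of the family $C_\varepsilon$. So they are divisors of sections of a single line bundle extending $\oo_C(1)$. For $\varepsilon=0$ these sections span $H^0(C,\oo_C(1))=V^*$. Thus the line bundle embeds $C_\varepsilon$ in the plane, and our divisors are its line sections.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:4}]
The abelian relations of a web of maximal rank are the horizontal sections of a flat connection which depends holomorphically on the web \cite{H2}. So the relations of $\W_\varepsilon$ have a basis holomorphic in $\varepsilon$.

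Suppose that, after a change of coordinates, $\W_\varepsilon\equiv\leg C_\varepsilon \bmod\varepsilon^n$ for some family of plane curves $C_\varepsilon$. This is true for $n=1$. We can choose first integrals and bases of relations for the two families which agree modulo $\varepsilon^n$. The coefficients of $\varepsilon^n$ in their differences satisfy \eqref{E:def}. By Proposition \ref{P:first}, we can modify $C_\varepsilon$ and the coordinates at order $n$ so that the congruence holds modulo $\varepsilon^{n+1}$.

The polynomial $\mathcal L$ of a linear web is zero. By \eqref{E:law}, the polynomial $\mathcal L$ of $\W_\varepsilon$ is therefore divisible by every power of $\varepsilon$. So it vanishes, and $\W_\varepsilon$ is algebraizable by H\'enaut's criterion.
\end{proof}

\section{Questions}

The first question is whether the restriction in Theorem \ref{T:1} is needed. By Theorem \ref{T:2} it is not needed for smooth webs on $\pp^2$.

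\begin{problem}
Is there a normal exceptional $6$-web on a projective surface?
\end{problem}

The operator of Lemma \ref{L:P} exists for every web of maximal rank. Normality served only to describe the sheets by \eqref{E:tan} and \eqref{E:tr}. Theorem \ref{T:1} shows that a classification of global exceptional webs has to begin with the following local question.

\begin{problem}
Extend Proposition \ref{P:list} to the components of $\Delta$ over which $S_\W$ is singular.
\end{problem}

\end{document}
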